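\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric Periods for Tempered Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,H)$ be a symmetric pair over a non-Archimedean local field of characteristic zero. We prove that if some irreducible tempered representation of $G$ has a nonzero $H$-period, then the tangent space of $G/H$ contains a nilpotent element that is fixed by no noncentral split torus of $H$. This excludes tempered periods for $(\Sp_{2p+2q},\Sp_{2p}\times\Sp_{2q})$ and $(\SO_{2n},\GL_n)$. For $(\SO_{p+q},\SO_p\times\SO_q)$ with $q-p$ fixed, we determine, up to five values of $p$, when tempered periods exist. We also answer in the negative a question of Prasad that compares tempered and generic periods.
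\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a non-Archimedean local field of characteristic zero and of any residual characteristic. Let $\bG$ be a connected reductive group over $F$ with an involution $\theta$, and let $\bH$ be the identity component of $\bG^\theta$. We write $G$, $G^\theta$ and $H$ for the groups of $F$-points, and
\[
\fg=\fh\oplus\fq
\]
for the decomposition of the Lie algebra of $G$ into the eigenspaces of $\theta$ with eigenvalues $1$ and $-1$. A smooth complex representation $\pi$ of $G$ is \emph{$H$-distinguished} if $\Hom_H(\pi,\mathbf 1)\neq0$. The elements of this space are the $H$-periods of $\pi$.

For which pairs is there a distinguished tempered representation? Ash, Ginzburg and Rallis \cite{AGR} found several families of pairs for which the periods of all cusp forms vanish, but gave no general criterion. For generic representations the corresponding problem was treated by Prasad \cite{Pr}. He showed that if $\bG$ is quasi-split and some generic representation is $H$-distinguished, then over $\bar F$ the involution $\theta$ carries some Borel subgroup to an opposite one. In the same paper he raised the problem for tempered representations, and asked the following \cite[Question 1]{Pr}. Suppose that $\bG$ is quasi-split and $\bH$ is split. If a tempered representation is $G^\theta$-distinguished, is the same true of a generic member of its $L$-packet? In particular, if no generic representation is distinguished, does it follow that no tempered one is?

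The results that we know of concern individual families. Tempered representations of $\GL_n(F)$ are generic, so they have no symplectic periods \cite{HR}, and no periods for $\GL_p\times\GL_q$ when $|p-q|\geqslant2$ \cite{Ma}. Dijols and Prasad \cite{DP} conjectured that there are no tempered periods for $(\rU_{2n},\Sp_{2n})$, and Mitra and Offen \cite{MO} verified this for a large class of representations. A recent preprint of Verma \cite{Ve} deals with a quaternionic pair. For general pairs, Gourevitch and Sayag \cite{GS} bounded the wave-front set of a distinguished representation in terms of the closure of $\Ad(G)\fq$.

Our first result applies to all symmetric pairs. Call $f\in\fq$ \emph{anisotropic} if every $F$-rational cocharacter of $\bH$ that fixes $f$ is central in $\bG$.

\begin{thm}\label{thm:main}
If $G$ has an irreducible tempered $H$-distinguished representation, then $\fq$ contains an anisotropic nilpotent element.
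\end{thm}

\begin{thm}\label{thm:vanishing}
No irreducible tempered representation of $G$ is $H$-distinguished if $(\bG,\bH)$ is one of the pairs
\begin{gather*}
(\Sp_{2p+2q},\Sp_{2p}\times\Sp_{2q}),\quad p+q\geqslant1;\qquad (\SO_{2n},\GL_n),\quad n\geqslant2;\\
(\rU_{2n},\Sp_{2n}),\ (\GL_{2n},\Sp_{2n}),\quad n\geqslant1;\qquad(\GL_{p+q},\GL_p\times\GL_q),\quad|p-q|\geqslant2.
\end{gather*}
Here $\rU_{2n}$ is quasi-split and all the other groups are split.
\end{thm}

The first two families are the main point of this statement. The others, discussed above, come out of the same computation. Theorem \ref{thm:vanishing} agrees with Prasad's expectation, but the orthogonal pairs do not. For $r=4k+s\geqslant0$ with $0\leqslant s\leqslant3$, put
\[
b(r)=\sum_{i=0}^{r-1}\lfloor i/4\rfloor=2k(k-1)+ks.
\]

\begin{thm}\label{thm:orthogonal}
Let $W=W_+\oplus W_-$ be an orthogonal sum of nondegenerate quadratic spaces of dimensions $p$ and $p+r$, where $r\geqslant0$ and $\dim W\geqslant3$. Let $G=\SO(W)$ and $H=\SO(W_+)\times\SO(W_-)$.
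\begin{itemize}
\item[(1)] If $p<b(r)$, no irreducible tempered representation of $G$ is $H$-distinguished.
\item[(2)] If $p\geqslant b(r)+5$, some irreducible tempered representation of $G$ is $H$-distinguished.
\item[(3)] If $W_+$ and $W_-$ are split of dimensions $2$ and $5$, some irreducible supercuspidal representation of $G$ is $G^\theta$-distinguished.
\end{itemize}
\end{thm}

For $r\geqslant3$ the real group $\SO(p,p+r)$ is not quasi-split, so no generic representation is $H$-distinguished by \cite[Theorem 1]{Pr}. In (3) both $\bG$ and $\bH$ are split. Hence \emph{both parts of Prasad's question have a negative answer}. Parts (1) and (2) show that the bound given by Theorem \ref{thm:main}, which grows like $r^2/8$, is exact up to an additive constant. We do not treat the five remaining values of $p$, and we do not prove a converse of Theorem \ref{thm:main} for general pairs.

When $\theta$ exchanges two copies of a group, the proof of Theorem \ref{thm:main} gives the following.

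\begin{cor}\label{cor:wf}
Let $\pi$ be an irreducible tempered representation of a connected reductive group over $F$. Let $f$ lie in a nilpotent orbit that is maximal among those occurring in the local character expansion of $\pi$ at the identity. Then every $F$-split torus that centralizes $f$ is central.
\end{cor}

This was proved by M\oe glin \cite{Moe} for classical groups, and by Gomez, Gourevitch and Sahi \cite{GGS} for cuspidal representations. The Archimedean analogue is due to Harris \cite{Ha}.

\subsection{Remarks on the method of the proof}

Our method has a parallel in Yang's work on linear periods of Speh representations \cite{Ya}. He filters a representation by its Bernstein--Zelevinsky derivatives, and shows that the period is carried by the highest one. On each derivative, what remains of $H$ acts on the period by an explicit power of the absolute value, and this can be compared with the exponents of the representation.

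A general reductive group has no derivatives. For $\GL_n$, however, M\oe glin and Waldspurger \cite{MW} identified the iterated highest derivative with the Fourier coefficient attached to the largest nilpotent orbit in the character expansion. Following Howe and Rodier, they computed such coefficients using characters of small compact open subgroups. We apply these characters to the period itself. The role of the highest derivative is played by the component $v$ of the period attached to an element $f$ of a maximal nilpotent orbit in the Rader--Rallis expansion \cite{RR} of the spherical character.

Maximality forces $v$ to be invariant in additional directions, those of the centralizer of $f$. We use this to show that, if a cocharacter $\lambda$ of $\bH$ fixes $f$, then $v$ is an eigenvector of the Hecke operator of $\lambda(\varpi)$, with an explicit eigenvalue (Proposition \ref{prop:eigen}). This is the main step. Unless $\lambda$ is central, the eigenvalues for $\lambda$ and $\lambda^{-1}$ cannot both satisfy the tempered bound. The existence statements are proved by starting from elliptic elements of $\fq$ and applying theta lifts repeatedly.

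Sections \ref{sec:prelim} and \ref{sec:dist} contain the preliminaries. In Section \ref{sec:orbits} we examine the nilpotent orbits of the classical pairs. The highest component of a period is studied in Section \ref{sec:highest}, and distinguished representations of orthogonal groups are constructed in Section \ref{sec:orth}. The results stated above are proved in Section \ref{sec:tempered}.

\section{Preliminaries}\label{sec:prelim}

Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Fix a character $\psi$ of $F$ that is trivial on $\cO$ but not on $\varpi^{-1}\cO$. Fix a nondegenerate symmetric bilinear form $B$ on $\fg$ that is invariant under $\bG$ and $\theta$. Then $\fh$ and $\fq$ are orthogonal. We write $x=x_\fh+x_\fq$ for $x\in\fg$. A superscript $f$ denotes the centralizer of $f$. All cocharacters and parabolic subgroups are defined over $F$.

\subsection{Tempered representations}

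For a cocharacter $\lambda$ of $\bG$, let $\fg_i$ be the subspace on which $\Ad\,\lambda(t)$ acts by $t^i$, and put
\[
\rho(\lambda)=\tfrac12\sum_{i>0}i\dim\fg_i=\rho(\lambda^{-1}).
\]

\begin{lem}\label{lem:tempered}
Let $\pi$ be an irreducible tempered representation of $G$, and let $a=\lambda(\varpi)$. Suppose that $v\in\pi$ is nonzero, that $\kappa>0$, and that $\langle\pi(a^k)v,v\rangle=\kappa^k\|v\|^2$ for all $k\geqslant0$. Then $\kappa\leqslant|\varpi|^{\rho(\lambda)}$.
\end{lem}

\begin{proof}
The matrix coefficients of $\pi$ are bounded by Harish-Chandra's function $\Xi$ up to logarithmic factors, and $\Xi(a^k)\leqslant C(1+k)^d|\varpi|^{k\rho(\lambda)}$ for suitable $C$ and $d$; see \cite[II.1, III.2]{Wa}. Let $k$ tend to infinity.
\end{proof}

\subsection{Nilpotent elements}

We use the following facts from \cite{KR}. A nilpotent $f\in\fq$ is part of an $\mathfrak{sl}_2$-triple $(e,h,f)$ over $F$ with $e\in\fq$ and $h\in\fh$; for $f=0$ we take the zero triple. In particular, the $G^\theta$-orbit of $f$ is stable under multiplication by $F^{\times2}$. There are finitely many nilpotent orbits in $\fq$ over $\bar F$, hence also over $F$ by the finiteness of Galois cohomology. The orbit of $f$ is a locally closed submanifold of $\fq$, with tangent space $[\fh,f]$ at $f$.

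For any $f\in\fq$, consider the pairing
\[
\beta\colon\fh\times\fq\to F,\qquad\beta(y,x)=B(f,[y,x])=B([f,y],x)=-B([f,x],y).
\]
Its kernels are $\fh^f$ and $\fq^f$, and $[\fh,f]$ is the annihilator of $\fq^f$ in $\fq$.

\begin{lem}\label{lem:count}
Let $f\in\fq$ be nilpotent, and let $\lambda$ be a cocharacter of $\bH$ that fixes $f$. Put
\[
\rho_f(\lambda)=\sum_{i>0}i\dim(\fq_{-i}/\fq_{-i}^f).
\]
If $\lambda$ is not central in $\bG$, then $\rho_f(\lambda)+\rho_f(\lambda^{-1})<2\rho(\lambda)$.
\end{lem}

\begin{proof}
The pairing $\beta$ puts $\fh_i/\fh_i^f$ in duality with $\fq_{-i}/\fq_{-i}^f$. Hence
\[
\rho_f(\lambda)+\rho_f(\lambda^{-1})=\sum_{i>0}i\dim(\fg_i/\fg_i^f).
\]
If $\lambda$ is not central, then $\fg_i\neq0$ for some $i>0$. The nilpotent operator $\mathrm{ad}\,f$ preserves $\fg_i$, so $\fg_i^f\neq0$.
\end{proof}

\subsection{Small subgroups and their characters}\label{sec:small}

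Each argument below involves finitely many lattices, and the words `for large $n$' refer to a bound that depends on them.

Let $L$ be a lattice in a Lie subalgebra of $\fg$. For large $n$ the set $K_n(L)=\exp(\varpi^nL)$ is a compact subgroup of $G$. If $L=L_1\oplus\cdots\oplus L_m$, then for large $n$ the map
\begin{equation}\label{eq:product}
L_1\times\cdots\times L_m\to K_n(L),\qquad(x_1,\dots,x_m)\mapsto\exp(\varpi^nx_1)\cdots\exp(\varpi^nx_m)
\end{equation}
is a bijection that preserves normalized Haar measures. Indeed, by the Campbell--Hausdorff formula, its composite with $\varpi^{-n}\log$ differs from the identity by a strict contraction, and so is an isometry of $L$. For the same reason, translations of $K_n(L)$ induce isometries of $L$.

Every $g$ near $1$ can be written uniquely as $\exp(s(g))\exp(y)$ with $s(g)\in\fq$ and $y\in\fh$ near $0$. We have $2s(g)=\log(g\theta(g)^{-1})$, so
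\begin{equation}\label{eq:s}
s(\exp x)=x_\fq+\tfrac12[x_\fh,x_\fq]+\text{terms of order at least }3.
\end{equation}
Fix $f\in\fq$, not necessarily nilpotent. For $g$ near $1$, put
\[
\chi_n(g)=\psi\bigl(\varpi^{-2n}B(f,s(g))\bigr).
\]

\begin{lem}\label{lem:chi}
Let $\Lambda$ be a lattice in $\fg$. For large $n$, the following hold for all $x,y\in\Lambda$, where $g=\exp(\varpi^nx)$ and $g'=\exp(\varpi^ny)$.
\begin{itemize}
\item[(1)] $\chi_n(g)=\psi\bigl(\varpi^{-n}B(f,x)+\frac12\beta(x_\fh,x_\fq)\bigr)$.
\item[(2)] $\chi_n(gg')=\chi_n(g)\chi_n(g')\psi(\beta(x_\fh,y_\fq))$.
\item[(3)] If $x\in\fq$ and $y\in\fh$, then $\chi_n(gg'g^{-1})=\psi(-\beta(y,x))$.
\end{itemize}
\end{lem}

\begin{proof}
The terms of order at least $3$ in \eqref{eq:s} contribute $O(\varpi^n)$ to the argument of $\psi$. This gives (1). For (2), apply (1), with a larger lattice, to
\[
\varpi^{-n}\log(gg')=x+y+\tfrac12\varpi^n[x,y]+O(\varpi^{2n}),
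\]
and use $B(f,[x,y])=\beta(x_\fh,y_\fq)-\beta(y_\fh,x_\fq)$. For (3), apply (1) to $\Ad(g)y=y+\varpi^n[x,y]+O(\varpi^{2n})$, whose component in $\fq$ is $O(\varpi^n)$.
\end{proof}

Call a lattice $L$ in $\fg$ \emph{admissible} if $L=L_\fh\oplus L_\fq$ with $L_\fh\subset\fh$, $L_\fq\subset\fq$ and $\beta(L_\fh,L_\fq)\subset\cO$. For such $L$ and large $n$, Lemma \ref{lem:chi} shows that $\chi_n$ is a character of $K_n(L)$. It is trivial on $K_n(L)\cap G^\theta=K_n(L_\fh)$.

\section{Preliminaries on Distinguished Representations}\label{sec:dist}

\subsection{Spherical characters}\label{sec:spherical}

Let $\pi$ be an irreducible smooth unitary representation of $G$. We write a linear form on $\pi$ as $v\mapsto\langle v,\xi\rangle$, and call $\xi$ a generalized vector. Compactly supported measures on $G$ act on $\pi$, and hence on generalized vectors by adjunction. If $\mu$ is such a measure with locally constant density, then $\pi(\mu)\xi$ lies in $\pi$, by admissibility.

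For a compactly supported measure $\mu'$ on $\fq$, put $\widehat{\mu'}(Y)=\int\psi(B(Y,x))\,d\mu'(x)$, $Y\in\fq$. We will need the germ expansion of Rader and Rallis \cite[Theorem 7.11]{RR}; see also \cite{Hak}. It says that a spherical character agrees, near the origin of $G/G^\theta$, with the Fourier transform of an invariant distribution on the nilpotent cone. In our notation it reads as follows.

\begin{prop}\label{prop:RR}
Let $\xi$ be a generalized vector fixed by $G^\theta$. There are a neighborhood $\Omega$ of $1$ in $G$ and a $G^\theta$-invariant distribution $D$ on $\fq$, supported on the nilpotent elements, such that
\[
\langle\pi(\mu)\xi,\xi\rangle=D(\widehat{s_*\mu})
\]
for every locally constant measure $\mu$ with compact support in $\Omega$.
\end{prop}

Suppose that $\xi\neq0$. If $\mu$ is the normalized Haar measure of a small enough compact open subgroup, the left hand side is $\|\pi(\mu)\xi\|^2>0$. So $D\neq0$. The support of $D$ is a finite union of orbits, and at least one of them is open in $\supp D$. We call such an orbit a \emph{maximal orbit} of $\xi$.

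\subsection{Parabolic induction}

In the rest of this section, quadratic spaces are nondegenerate, and $\langle a_1,\dots,a_m\rangle$ is the space with diagonal Gram matrix $(a_1,\dots,a_m)$. For $W=W_1\oplus W_2$, the involution $\theta$ is conjugation by the isometry $(-1,1)$.

\begin{lem}\label{lem:induction}
Let $W=W_1\oplus W_2$ have dimension at least $3$, and let $c\in F^\times$. Put $W_1'=W_1\oplus\langle c\rangle$ and $W_2'=W_2\oplus\langle-c\rangle$. If $\SO(W)$ has an irreducible tempered representation distinguished by $\SO(W_1)\times\SO(W_2)$, then $\SO(W_1'\oplus W_2')$ has one distinguished by $H'=\SO(W_1')\times\SO(W_2')$.
\end{lem}

\begin{proof}
We use the following consequence of \cite[Theorem 2.8]{BD}. If $P$ and $\theta(P)$ are opposite parabolic subgroups, $M=P\cap\theta(P)$, and $\tau$ is an $(M\cap H')$-distinguished representation of $M$ of finite length, then the normalized induction of $\tau$ is $H'$-distinguished.

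Let $e_1$, $e_2$ be the two new basis vectors, and let $P$ be the stabilizer of the isotropic line through $e_1+e_2$. Then $\theta(P)$ is opposite to $P$, $M=F^\times\times\SO(W)$, and
\[
M\cap H'=\{(\det h_1,(h_1,h_2))\mid h_i\in\rO(W_i),\ \det h_1=\det h_2\}.
\]
Let $\pi$ be the given representation. It has a nonzero linear form on which these pairs $(h_1,h_2)$ act either trivially or by $\det h_1$. So $\eta\boxtimes\pi$ is $(M\cap H')$-distinguished for a unitary character $\eta$ of $F^\times$ of the appropriate parity. The induced representation is a finite direct sum of irreducible tempered representations, and one of them is distinguished.
\end{proof}

\subsection{Relations with theta lifts}

Let $\mathbb H$ be the hyperbolic plane and $\mathbb D$ the anisotropic quadratic space of dimension $4$. For an irreducible representation $\pi$ of $\rO(W)$, let $\Theta_m(\pi)$ be its big theta lift to the metaplectic group $\Mp_{2m}(F)$. Let $m(\pi)$ be the least $m$ for which it is nonzero. We recall two results.

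\begin{itemize}
\item[(T1)] The nonzero big theta lifts of an irreducible supercuspidal representation along a Witt tower are irreducible. The first of them is supercuspidal, and the later ones are not \cite{Ku}, \cite[Chapter 3, IV.4]{MVW}.
\item[(T2)] One has $m(\pi)+m(\pi\otimes\det)=\dim W$. For an irreducible representation of $\Mp_{2m}(F)$ that occurs in the Witt tower of $W$, the dimensions of its first occurrences in the towers of $W$ and $W\oplus\mathbb D$ add up to $4m+4$ \cite{SZ}.
\end{itemize}

The Weil representation is realized on $C_c^\infty(W^m)$. The Levi factor of the Siegel parabolic subgroup acts by its unitary linear action, twisted by a character $\gamma_W$. This character does not change when $\mathbb H$ or $\mathbb D$ is added to $W$. The Gram matrix of a quadratic space $U$ of dimension $m$ defines a character $\psi_U$ of the unipotent radical $N$. Its stabilizer in the Levi factor is the inverse image $\widetilde{\rO}(U)$ of $\rO(U)$. The next identity is well known; compare \cite{Ga}.

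\begin{lem}\label{lem:theta}
Let $W=U\oplus U'$, $m=\dim U$, and $\eta\in\{\mathbf1,\det\}$. For an irreducible representation $\pi$ of $\rO(W)$,
\[
\Hom_{\rO(U)\times\rO(U')}(\pi,\eta\boxtimes\mathbf1)\cong\Hom_{\widetilde{\rO}(U)}\bigl(\Theta_m(\pi)_{N,\psi_U},\gamma_W\eta\bigr).
\]
\end{lem}

\begin{proof}
The $(N,\psi_U)$-coinvariants of $C_c^\infty(W^m)$ are obtained by restricting functions to the set of isometric embeddings $U\to W$. By Witt's theorem this set is $\rO(W)/\rO(U')$. So the right hand side is the space of $\rO(W)$-maps from the compact induction of $\eta\boxtimes\mathbf1$ to $\pi$. Now use Frobenius reciprocity and the isomorphism $\pi\cong\pi^\vee$ of \cite[Chapter 4]{MVW}.
\end{proof}

\section{Classical Symmetric Spaces and Nilpotent Orbits}\label{sec:orbits}

\subsection{Graded spaces with a form}

Let $V=V_+\oplus V_-$ be a space with a nondegenerate form $(\ ,\ )$ of symmetry $\epsilon=\pm1$, and let $\bG$ be the identity component of its isometry group. Assume that $V_+$ and $V_-$ are either orthogonal to each other or both totally isotropic. Let $\theta$ be conjugation by $(-1,1)$. Then $\fq$ consists of the elements of $\fg$ that exchange $V_+$ and $V_-$.

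Let $f\in\fq$ be nilpotent, with triple $(e,h,f)$. Let $M_d\subset V$ be the space of highest weight vectors of weight $d-1$. It is the sum of the subspaces $M_d^\pm=M_d\cap V_\pm$, and it carries the nondegenerate form
\[
(x,y)_d=(x,f^{d-1}y)
\]
of symmetry $(-1)^{d-1}\epsilon$. An isometry of $M_d$ that preserves $M_d^+$ and $M_d^-$ extends to an isometry of $V$ that preserves $V_\pm$, commutes with the triple, and is trivial on the other isotypic components. This gives an embedding of algebraic groups. Hence, if $\bG$ is semisimple, $f$ fails to be anisotropic in each of the following situations:
\begin{itemize}
\item[(a)] for some $d$, the subspaces $M_d^+$ and $M_d^-$ are totally isotropic and $M_d\neq0$;
\item[(b)] for some $d$, they are orthogonal to each other and one of them contains a nonzero isotropic vector.
\end{itemize}
In case (a), let $t\in F^\times$ act on $M_d^\pm$ by $t^{\pm1}$. In case (b), use the split torus of a hyperbolic plane.

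\subsection{Pairs without anisotropic nilpotent elements}

\begin{prop}\label{prop:none}
For the pairs of Theorem \ref{thm:vanishing}, no nilpotent element $f\in\fq$ is anisotropic.
\end{prop}

\begin{proof}
For the first two families choose $d$ with $M_d\neq0$. For $(\Sp_{2p+2q},\Sp_{2p}\times\Sp_{2q})$ we have $\epsilon=-1$ and $V_+\perp V_-$. If $d$ is even, then $f^{d-1}$ exchanges $V_+$ and $V_-$, and (a) holds. If $d$ is odd, then $M_d^+\perp M_d^-$ and the form on $M_d$ is alternating, so (b) holds. For $(\SO_{2n},\GL_n)$ we have $\epsilon=1$, and $V_\pm$ are totally isotropic. In the same way, (a) holds if $d$ is odd and (b) holds if $d$ is even.

When $\bH=\Sp(V)$ and $\bG$ is $\GL_{2n}$ or $\rU_{2n}$, the space $\fq$ is, up to a scalar factor, the space of self-adjoint operators on the symplectic space $V$. Let $d\geqslant1$ be minimal with $f^d=0$, and choose $x$, $y$ with $(f^{d-1}x,y)\neq0$. Let $X$ and $Y$ be the $f$-stable subspaces that they generate. These are totally isotropic, because $(f^iz,z)=(z,f^iz)=-(f^iz,z)$ for all $z$. They are in duality, because the matrix $((f^ix,f^jy))_{0\leqslant i,j<d}$ is anti-triangular with nonzero anti-diagonal. The cocharacter that acts by $t$, $t^{-1}$, $1$ on $X$, $Y$, $(X+Y)^\perp$ fixes $f$ and is not central.

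Finally, for $(\GL_{p+q},\GL_p\times\GL_q)$, the space $F^p\oplus F^q$ is a sum of graded Jordan blocks of $f$. In each block the dimensions of the two graded pieces differ by at most $1$. So there are at least two blocks, and we can scale one of them.
\end{proof}

\begin{prop}\label{prop:bound}
In the situation of Theorem \ref{thm:orthogonal}, if $\fq$ contains an anisotropic nilpotent element, then $p\geqslant b(r)$.
\end{prop}

\begin{proof}
Take $V_\pm=W_\pm$. Since (a) fails, $M_d=0$ for even $d$. Since (b) fails, the quadratic spaces $M_{2j+1}^\pm$ are anisotropic, so their dimensions $m_j^\pm$ are at most $4$. Counting dimensions in the Jordan blocks gives
\[
r=\sum_{j\geqslant0}(m_j^--m_j^+),\qquad p=\sum_{j\geqslant0}\bigl(jm_j^-+(j+1)m_j^+\bigr).
\]
Thus $\sum m_j^-\geqslant r$ and $p\geqslant\sum jm_j^-$. As $m_j^-\leqslant4$ for all $j$, the last sum is at least $b(r)$.
\end{proof}

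\section{The Highest Component of a Period}\label{sec:highest}

In this section $\pi$ is any irreducible smooth unitary representation of $G$, and $\xi\neq0$ is a generalized vector fixed by $G^\theta$. We fix $D$ as in Proposition \ref{prop:RR}, a maximal orbit $\mathcal C$ of $\xi$, and $f\in\mathcal C$. For an admissible lattice $L$ and large $n$, put
\[
e_n(L)=\int_{K_n(L)}\chi_n(k)^{-1}\pi(k)\,dk,\qquad v_n(L)=e_n(L)\xi\in\pi.
\]
Here and below, compact groups have volume $1$. On $\pi$, the operator $e_n(L)$ is an orthogonal projection.

\subsection{Dependence on the lattice}

\begin{prop}\label{prop:lattice}
Let $L\subset L'$ be admissible lattices with $L'_\fq\subset L_\fq+\fq^f$. Then for large $n$,
\[
v_n(L')=v_n(L)\neq0.
\]
\end{prop}

\begin{proof}
Let $L_\fq^*=\{Y\in\fq\mid B(Y,L_\fq)\subset\cO\}$. Apply \eqref{eq:product} to $L=L_\fq\oplus L_\fh$. It shows that $s$ carries the measure $\chi_n^{-1}dk$ on $K_n(L)$ to $\psi(-\varpi^{-2n}B(f,x))\,dx$ on $\varpi^nL_\fq$. The Fourier transform of this measure is the characteristic function of $\varpi^{-2n}(f+\varpi^nL_\fq^*)$. By Proposition \ref{prop:RR}, for large $n$,
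\begin{equation}\label{eq:norm1}
\|v_n(L)\|^2=\langle e_n(L)\xi,\xi\rangle=D_n\bigl(\mathbf1_{f+\varpi^nL_\fq^*}\bigr),
\end{equation}
where $D_n$ is the image of $D$ under multiplication by $\varpi^{2n}$.

Let $\mathcal U$ be the complement in $\fq$ of $\supp D\smallsetminus\mathcal C$. It is open and $G^\theta$-stable, and $\mathcal C$ is closed in it. Every nilpotent orbit is stable under multiplication by $\varpi^{2n}$, so $\supp D_n=\supp D$. The restriction of $D_n$ to $\mathcal U$ is therefore a nonzero invariant distribution on the single orbit $\mathcal C$. Such a distribution is unique up to a scalar and is a multiple of a positive invariant measure $\omega$. So $D_n|_{\mathcal U}=c_n\omega$, where $c_n\neq0$ does not depend on $L$.

Put $T=[\fh,f]$. A neighborhood of $f$ in $\mathcal C$ has an analytic parametrization $y\mapsto f+y+O(y^2)$ by a neighborhood of $0$ in $T$. Near $f$, the measure $\omega$ is the image of a Haar measure of a small open subgroup of $G^\theta$ under a submersion. So it corresponds, near $0$, to a Haar measure on $T$. For large $n$, the inverse image of $f+\varpi^nL_\fq^*$ under the parametrization is $\varpi^n(T\cap L_\fq^*)$. Thus \eqref{eq:norm1} becomes
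\begin{equation}\label{eq:norm2}
\|v_n(L)\|^2=c_n|\varpi|^{n\dim T}\vol(T\cap L_\fq^*).
\end{equation}
In particular $v_n(L)\neq0$.

The same formula holds for $L'$. Since $T$ annihilates $\fq^f$, we have $T\cap L_\fq^*=T\cap(L_\fq')^*$. So $v_n(L)$ and $v_n(L')$ have the same norm. But $v_n(L')=e_n(L')v_n(L)$ is an orthogonal projection of $v_n(L)$. Hence the two vectors are equal.
\end{proof}

\subsection{The action of a split torus}

\begin{prop}\label{prop:eigen}
Let $\lambda$ be a cocharacter of $\bH$ that fixes $f$, and let $a=\lambda(\varpi)$. There is a nonzero $v\in\pi$ such that
\[
\langle\pi(a^k)v,v\rangle=|\varpi|^{k\rho_f(\lambda)}\|v\|^2\qquad\text{for all }k\geqslant0.
\]
\end{prop}

\begin{proof}
We first choose the lattices. Take any lattice $L_{\fh,i}$ in each $\fh_i$. The set of $x\in\fq_{-i}$ with $\beta(L_{\fh,i},x)\subset\cO$ is the inverse image of a lattice in $\fq_{-i}/\fq_{-i}^f$. So it equals $L_{\fq,-i}+\fq_{-i}^f$ for some lattice $L_{\fq,-i}$ in $\fq_{-i}$. Let $L$ be the direct sum of all these lattices. It is admissible, and
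\begin{equation}\label{eq:dual}
\{x\in\fq\mid\beta(L_\fh,x)\subset\cO\}=L_\fq+\fq^f.
\end{equation}
Write $L=L^+\oplus L^0\oplus L^-$ according to the sign of the weight. Put
\[
R=\Ad(a)L^-\supset L^-,\qquad S=L_\fq^-+(R_\fq\cap\fq^f),\qquad L'=L+S.
\]
Since all these modules are graded,
\begin{equation}\label{eq:S}
S=R_\fq\cap(L_\fq+\fq^f).
\end{equation}
The index of $S$ in $R_\fq$ can be computed modulo $\fq^f$, and $\Ad(a)$ acts on $\fq_{-i}$ by $\varpi^{-i}$. Hence
\[
\kappa:=[R_\fq:S]^{-1}=|\varpi|^{\rho_f(\lambda)}.
\]
The lattice $L'=L^+\oplus L^0\oplus(S\oplus L_\fh^-)$ is admissible, and Proposition \ref{prop:lattice} applies to $L\subset L'$.

Now fix a large $n$. Put $e=e_n(L)$ and $v=v_n(L)=v_n(L')\neq0$. By Lemma \ref{lem:chi}(1), $\chi_n$ is trivial on $K_n(L^+)$ and on $K_n(R)$. Let $e^\pm$ be the average of $\pi$ over $K_n(L^\pm)$, and let $e^0$ be the average of $\chi_n^{-1}\pi$ over $K_n(L^0)$. By \eqref{eq:product},
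\[
e=e^+e^0e^-.
\]
The element $a$ centralizes $K_n(L^0)$, and
\[
aK_n(L^+)a^{-1}\subset K_n(L^+),\qquad a^{-k}K_n(L^-)a^k\subset K_n(L^-)\quad(k\geqslant0).
\]
It follows that $e\pi(a)e^+e^0=e\pi(a)$ and $e^-\pi(a^k)e=\pi(a^k)e$. Hence $e\pi(a)e\pi(a^k)e=e\pi(a^{k+1})e$, and
\begin{equation}\label{eq:power}
e\pi(a^k)e=(e\pi(a)e)^k\qquad(k\geqslant1).
\end{equation}

It remains to compute $e\pi(a)v=e\pi(a)e^-\xi$. The operator $\pi(a)e^-\pi(a)^{-1}$ is the average over $K_n(R)$. Both $a$ and $K_n(R_\fh)$ fix $\xi$. So \eqref{eq:product}, applied to $R=R_\fq\oplus R_\fh$, gives
\begin{equation}\label{eq:average}
e\pi(a)v=\int_{R_\fq}w_x\,dx,\qquad w_x=e\pi(\exp\varpi^nx)\xi.
\end{equation}
Let $x\in R_\fq$ and $y\in L_\fh$. Put $g=\exp(\varpi^nx)$ and $g'=\exp(\varpi^ny)$. As $n$ is large, $\Ad(g)$ preserves $L$, so $gg'g^{-1}\in K_n(L)$. This element fixes $\pi(g)\xi$. By Lemma \ref{lem:chi}(3),
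\[
w_x=e\pi(gg'g^{-1})\pi(g)\xi=\psi(-\beta(y,x))\,w_x.
\]
By \eqref{eq:dual} and \eqref{eq:S}, we conclude that $w_x=0$ unless $x\in S$.

Thus the right hand side of \eqref{eq:average} is $\kappa$ times the average of $w_x$ over $S$. By \eqref{eq:product}, this average is $ee'\xi$, where $e'$ is the average of $\pi$ over $K_n(S\oplus L_\fh^-)$. Since $e^-e'=e'$, we have $ee'=e^+e^0e'=e_n(L')$. Therefore
\[
e\pi(a)v=\kappa\,v_n(L')=\kappa v.
\]
Together with \eqref{eq:power} and $ev=v$, this gives $\langle\pi(a^k)v,v\rangle=\langle e\pi(a^k)ev,v\rangle=\kappa^k\|v\|^2$.
\end{proof}

\begin{rem}
For the split pair $(\SO_5,\SO_4)$, a nonzero nilpotent $f$ is an isotropic vector in $\fq=F^4$. It is fixed by the cocharacter $\lambda$ of a hyperbolic plane orthogonal to it, and one finds $\rho_f(\lambda)=1$ and $\rho(\lambda)=3/2$. The difference is the familiar exponent $1/2$ of the Saito--Kurokawa representations.
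\end{rem}

\section{Distinction for Orthogonal Groups}\label{sec:orth}

\subsection{Elliptic elements}

The following lemma is a variant of the usual construction of supercuspidal representations from elliptic elements of the Lie algebra; see \cite{BP}. For tame supercuspidal representations, much finer results on distinction are in \cite{HM}.

\begin{lem}\label{lem:elliptic}
Suppose that $\bG$ is semisimple and that $f\in\fq$ lies in the Lie algebra of no proper parabolic subgroup. Let $L$ be an admissible lattice with $\beta(L_\fh,L_\fq)\subset2\cO$. For large $n$, every irreducible smooth representation of $G$ that contains the character $\chi_n$ of $K_n(L)$ is supercuspidal.
\end{lem}

\begin{proof}
By Lemma \ref{lem:chi}(1), $\chi_n(\exp\varpi^nx)=\psi(\varpi^{-n}B(f,x))$ for $x\in L$. Suppose that a representation induced from a proper parabolic subgroup contains $\chi_n$. Evaluating a nonzero eigenfunction at a point of its support, we see that $\chi_n$ is trivial on $K_n(L)\cap U$, where $U$ is the unipotent radical of some proper parabolic subgroup $P$. So $B(\varpi^{-n}f,L\cap\mathfrak u)\subset\cO$. Since $\mathfrak u^\perp=\mathfrak p$, this means that $f\in\mathfrak p+\varpi^nL^*$, where $L^*$ is the dual lattice of $L$.

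There are finitely many conjugacy classes of parabolic subgroups, and each $G/P$ is compact. So the union of the subalgebras $\mathfrak p$ is closed. It does not contain $f$, and hence does not meet $f+\varpi^nL^*$ for large $n$.
\end{proof}

\begin{prop}\label{prop:base}
Let $W_1=\langle a_1,a_2\rangle$ and $W_2=\langle b_1,b_2\rangle\oplus W_0$, where $\langle a_1,b_1\rangle$, $\langle a_2,b_2\rangle$ and $W_0$ are anisotropic. Let $\eta$ be a smooth character of $H'=\rO(W_1)\times\rO(W_2)$. Then $\Hom_{H'}(\pi,\eta)\neq0$ for some irreducible supercuspidal representation $\pi$ of $\rO(W_1\oplus W_2)$.
\end{prop}

\begin{proof}
Put $W=W_1\oplus W_2$ and $E_i=\langle a_i,b_i\rangle\subset W$. A nonzero $f_i\in\mathfrak{so}(E_i)$ exchanges the two coordinate lines, and its square is a nonzero scalar. Rescale so that these two scalars are distinct. Then $f=f_1\oplus f_2\oplus0$ lies in $\fq$. An $f$-stable subspace is the sum of its intersections with the anisotropic spaces $E_1$, $E_2$, $W_0$. So $f$ preserves no nonzero totally isotropic subspace, and Lemma \ref{lem:elliptic} applies to $G=\SO(W)$.

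Take $L$ as in that lemma and $n$ large. Both $\eta$ and $\chi_n$ are trivial on $H'\cap K_n(L)$. So $hk\mapsto\eta(h)\chi_n(k)$, extended by zero outside $H'K_n(L)$, is a nonzero $\chi_n$-eigenvector in $I=\mathrm{Ind}_{H'}^{\rO(W)}\eta$.

Since $G$ has finite center, $I=I'\oplus I''$, where $I'$ is a direct sum of irreducible supercuspidal representations of $G$ and $I''$ has no supercuspidal subquotient. If $I''$ contained $\chi_n$, so would one of its irreducible subquotients, contrary to Lemma \ref{lem:elliptic}. Hence $I'\neq0$. The space $I'$ is stable under $\rO(W)$, and it is semisimple for this group because $G$ has index $2$. Any irreducible summand has the required property.
\end{proof}

\subsection{Iterated theta lifts}

Call a pair $(W_1,W_2)$ with $2\leqslant\dim W_1\leqslant\dim W_2$ \emph{cuspidal} if $\rO(W_1\oplus W_2)$ has an irreducible supercuspidal representation $\pi$ with
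\[
\Hom_{\rO(W_1)\times\rO(W_2)}(\pi,\mathbf1\boxtimes\det)\neq0.
\]

\begin{lem}\label{lem:step}
Let $(W_1,W_2)$ be a cuspidal pair with dimensions $(p,q)$, and put $W_3=W_1\oplus\mathbb D\oplus\mathbb H^{q-p}$. Then $(W_2,W_3)$ is a cuspidal pair.
\end{lem}

\begin{proof}
Let $W=W_1\oplus W_2$, and let $\pi$ be as in the definition. Lemma \ref{lem:theta} with $U=W_2$ gives $m(\pi)\leqslant q$. With $U=W_1$ it gives $m(\pi\otimes\det)\leqslant p$. By (T2) both are equalities. So $\sigma=\Theta_q(\pi)$ is irreducible and supercuspidal by (T1), and
\begin{equation}\label{eq:shalika}
\Hom_{\widetilde{\rO}(W_2)}(\sigma_{N,\psi_{W_2}},\gamma_W\det)\neq0.
\end{equation}

By (T1), the lift of $\sigma$ to $\rO(W)$ is $\pi$, and this is its first occurrence in the tower of $W$. By (T2), its first occurrence in the tower of $W\oplus\mathbb D$ is in dimension $3q-p+4$, that is, at $W'=W_2\oplus W_3$. So its lift $\pi'$ to $\rO(W')$ is irreducible and supercuspidal.

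Now $\sigma$ is a quotient of $\Theta_q(\pi')$, and $\gamma_{W'}=\gamma_W$. By \eqref{eq:shalika} and Lemma \ref{lem:theta}, $\pi'$ has a nonzero linear form on which $\rO(W_2)\times\rO(W_3)$ acts by $\det\boxtimes\mathbf1$. The representation $\pi'\otimes\det$ is as required.
\end{proof}

\begin{prop}\label{prop:tower}
Let $r\geqslant0$, and let $Q$ be a quadratic space with $\dim Q\equiv r\pmod2$. There is a cuspidal pair $(W_1,W_2)$ with $\dim W_1=b(r)+2$ and $\dim W_2=\dim W_1+r$, such that $W_1\oplus W_2$ is Witt equivalent to $Q$.
\end{prop}

\begin{proof}
We first check that every Witt class of even dimension contains a sum of two anisotropic planes. It contains a space $\langle a\rangle\oplus Q'$ of dimension $4$; let $\delta$ be its determinant. The ternary space $Q'$ represents all square classes with at most one exception, and $F$ has at least four square classes. So $Q'$ represents some $c\neq0$ such that neither $-ac$ nor $-ac\delta$ is a square. Then $\langle a,c\rangle$ and its orthogonal complement are both anisotropic.

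Write $r=4k+s$ with $0\leqslant s\leqslant3$, and let $W_0$ be anisotropic of dimension $s$. By the previous paragraph and Proposition \ref{prop:base}, there is a cuspidal pair of dimensions $(2,2+s)$ whose sum lies in the Witt class $Q-k\mathbb D$. Apply Lemma \ref{lem:step} $k$ times. Each application adds $\mathbb D$ to the Witt class of the sum, and increases the difference of the dimensions by $4$. At the end, the smaller dimension is $2+\sum_{j=0}^{k-1}(s+4j)=2+b(r)$.
\end{proof}

\section{Distinction in the Tempered Dual}\label{sec:tempered}

\subsection{The general case}

\begin{thm}\label{thm:maximal}
Let $\pi$ be an irreducible tempered representation of $G$, and let $\xi\neq0$ be a generalized vector fixed by $G^\theta$. Then every element $f$ of a maximal orbit of $\xi$ is anisotropic.
\end{thm}

\begin{proof}
Let $\lambda$ be a cocharacter of $\bH$ that fixes $f$. Proposition \ref{prop:eigen} and Lemma \ref{lem:tempered} give $\rho_f(\lambda)\geqslant\rho(\lambda)$. Applied to $\lambda^{-1}$, they give $\rho_f(\lambda^{-1})\geqslant\rho(\lambda)$. By Lemma \ref{lem:count}, $\lambda$ is central.
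\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The involution $\theta$ lifts to the simply connected cover $\bG'$ of the derived group of $\bG$. Its fixed group $\bH'$ is connected \cite[Theorem 8.1]{St}, so it maps into $\bH$. The pullback to $G'$ of an irreducible tempered representation of $G$ is a finite direct sum of irreducible representations \cite{Si}, and these are tempered. If the original representation is $H$-distinguished, one of the summands is $H'$-distinguished. By Theorem \ref{thm:maximal}, there is a nilpotent $f\in\fq\cap[\fg,\fg]$ that is fixed by no nontrivial cocharacter of $\bH'$.

Let $\lambda$ be a cocharacter of $\bH$ that fixes $f$. Some positive power of $\lambda$ is, in a unique way, the product of a central cocharacter and the image of a cocharacter $\lambda'$ of $\bG'$. By uniqueness $\lambda'$ is fixed by $\theta$. It fixes $f$, so it is trivial. Hence $\lambda$ is central.
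\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wf}]
Let $\bG_1$ be the given group. Apply Theorem \ref{thm:maximal} to $\bG_1\times\bG_1$, the involution that exchanges the factors, the representation $\pi\boxtimes\pi^\vee$, and the canonical pairing. Here $\fq\cong\fg_1$, and the spherical character is the character of $\pi$. Up to a dilation of $\fg_1$, which does not affect centralizers, we may take for $D$ the linear combination of nilpotent orbital measures in the Harish-Chandra--Howe expansion. A maximal orbit with nonzero coefficient is open in its support.
\end{proof}

\subsection{The classical pairs}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Combine Theorem \ref{thm:main} and Proposition \ref{prop:none}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orthogonal}]
Part (1) follows from Theorem \ref{thm:main} and Proposition \ref{prop:bound}.

For (2), take the pair $(W_1,W_2)$ of Proposition \ref{prop:tower} with $Q=W$. By restriction, $\SO(W_1\oplus W_2)$ has an irreducible supercuspidal representation distinguished by $\SO(W_1)\times\SO(W_2)$. It is tempered, because the center is finite. We have $\dim W_+\geqslant\dim W_1+3$, and quadratic spaces of dimension at least $4$ represent every element of $F^\times$. So $W_+\cong W_1\oplus\langle c_1,\dots,c_m\rangle$ for some $c_i\in F^\times$. The spaces $W_-$ and $W_2\oplus\langle-c_1,\dots,-c_m\rangle$ have the same dimension and the same Witt class, so they are isometric. Now apply Lemma \ref{lem:induction} $m$ times.

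For (3), choose $u$ such that $F(\sqrt u)$ is the unramified quadratic extension of $F$. After scaling the form on $W$, we may assume that
\[
W_+=\langle1,-1\rangle,\qquad W_-=\mathbb H^2\oplus\langle-1\rangle=\langle-u,\varpi\rangle\oplus\langle u,-\varpi,-1\rangle.
\]
The planes $\langle1,-u\rangle$ and $\langle-1,\varpi\rangle$ are anisotropic. So is $\langle u,-\varpi,-1\rangle$, because the nonzero values of $\langle u,-1\rangle$ have even valuation. Proposition \ref{prop:base} with $\eta=\mathbf1$ gives an irreducible supercuspidal representation of $\rO(W)$ distinguished by $\rO(W_+)\times\rO(W_-)$. Some irreducible summand of its restriction to $G$ is supercuspidal and $G^\theta$-distinguished.
\end{proof}

\end{document}
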